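\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exit times for products of random matrices]{Exit times for products of random matrices without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of i.i.d.\ matrices in $GL(d,\RR)$ with a strongly irreducible law, and let $\tau_v$ be the first time at which $G_nv$ lies in the closed unit ball. The tail of $\tau_v$ is known in the Gaussian regime, under moment and proximality assumptions. We remove both assumptions. In the critical case we prove that $\PP(\tau_v>n)\sim V(v)q_n$, where $V$ is harmonic for the killed walk and
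$\sum q_ns^n\sim\exp\big(\sum \frac{s^n}{n}\PP(\|G_n\|>1)\big)$ as $s\uparrow1$.
Thus the formula of Sparre Andersen and Spitzer remains asymptotically exact for non-commuting products. We deduce that the tail of $\tau_v$ is regularly varying with index $\rho-1\in(-1,0)$ if and only if Spitzer's condition holds. We also show that, when $\log\|G_n\|$ has a strictly stable limit, the conditioned limit law is that of the stable meander.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq1$ and a probability measure $\mu$ on $\mathbb G=GL(d,\RR)$. Vectors carry the Euclidean norm, matrices carry the operator norm, and $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. Given independent $g_1,g_2,\dots$ of law $\mu$, put $G_{k,n}=g_n\cdots g_{k+1}$ and $G_n=G_{0,n}$. Let $\VV$ be the set of non-zero real matrices with $d$ rows, and for $v\in\VV$ let
\[
\tau_v=\min\{n\geq1:\|G_nv\|\leq1\}.
\]
If $v$ is a column, this is the first visit of $G_nv$ to the closed unit ball. If $v$ is a multiple of the identity $I$, it is a first passage time of the operator norm. We study the tail of $\tau_v$ and the law of $\log\|G_nv\|$ on $\{\tau_v>n\}$.

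For $d=1$ there is a theory which needs no integrability. Set
\[
p_n=\PP(\|G_n\|>1),\qquad \Lambda(s)=\exp\Big(\sum_{n\geq1}\frac{s^n}{n}\,p_n\Big),\quad 0\leq s\leq1 .
\]
The formula of Sparre Andersen and Spitzer says that $\Lambda$ is the generating function of $\PP(\tau_1>n)$; see \cite{Sp} and \cite[Ch.~XII]{Fe}. It yields criteria for $\tau_1$ to be finite or integrable, and it characterizes regular variation of the tail (Rogozin \cite{Ro}). Bertoin and Doney \cite{BD} compared different starting points for an arbitrary oscillating walk. Bolthausen \cite{Bo} and Doney \cite{Do} found the conditioned limit laws.

For $d\geq2$ the problem was first solved by Grama, Le Page and Peign\'e \cite{GLP}, for strongly irreducible proximal laws with an exponential moment and zero Lyapunov exponent. They obtained a tail equivalent to $cV(v)/\sqrt n$ and a Rayleigh limit law. Having no Wiener--Hopf factorization at their disposal, they used a martingale approximation and a coupling with Brownian motion, in the spirit of Denisov and Wachtel \cite{DW}. This work was extended to Markov walks with a spectral gap by Grama, Lauvergnat and Le Page \cite{GLL}. Local estimates are due to Peign\'e and Pham \cite{PPh} and to Grama, Quint and Xiao \cite{GQX}. All these results require moments of order greater than two and concern the Gaussian regime. Without moments, Alsmeyer and Buckmann \cite{AB} treated the arcsine law for walks driven by a countable recurrent chain, where returns to a state provide independent cycles. The projective chain has no such returns in general. For matrices, P\'eneau \cite{Pe2} recently proved stable limit theorems without conditioning. To our knowledge the tail of $\tau_v$ was not known for $d\geq2$ in these stable cases.

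We work under the following conditions, in which $\Gamma_\mu$ is the closed subsemigroup of $\mathbb G$ generated by the support of $\mu$.

\smallskip\noindent\textbf{H1 (Strong irreducibility).} \textit{No finite union of proper non-zero subspaces of $\RR^d$ is $\Gamma_\mu$-invariant.}

\smallskip\noindent\textbf{H2 (Non-degeneracy).} \textit{$\Gamma_\mu$ contains a matrix of norm less than $1$.}

\smallskip\noindent\textbf{H3 (Criticality).} \textit{Both series $\sum p_n/n$ and $\sum(1-p_n)/n$ diverge.}

\smallskip
Condition \textbf{H3} replaces the vanishing of the Lyapunov exponent, which need not exist here. We shall see that, given \textbf{H1} and \textbf{H2}, it holds exactly when $\tau_v$ is a.s.\ finite and not integrable for large $v$. Under the assumptions of \cite{GLP} the central limit theorem gives $p_n\to1/2$, and all three conditions hold.

Our main result is that \textbf{H1--H3} alone imply
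\begin{equation}\label{intro}
\frac{\PP(\tau_v>n)}{q_n}\longrightarrow V(v),\qquad\text{where}\quad\sum_{n\geq0}q_ns^n\sim\Lambda(s)\ \text{ as }s\uparrow1,
\end{equation}
and $V$ is harmonic for the killed walk. Neither a moment, nor proximality, nor a limit theorem for $\log\|G_n\|$ is assumed.

The proof has three parts. In Section \ref{s:blocks} the sequence $(g_n)$ is cut into i.i.d.\ blocks on which the logarithm of the norm is additive up to a constant. The construction is a variant of the pivotal times of Gou\"ezel \cite{Go}, which P\'eneau \cite{Pe1,Pe2} adapted to proximal matrix products to obtain an almost additive grouping of the factors. Independence of the blocks is obtained as for the regeneration times of \cite{SZ,HMM}. What we need in addition is to dispense with proximality and to control the first cut after any stopping time. In Section \ref{s:WH} we use the times at which every suffix of the product has norm at most $1$, known in dynamics as hyperbolic times \cite{ABV}. They form an exact renewal process, and the cyclic argument of Spitzer and Feller applies to them although the matrices do not commute. This is our substitute for the Wiener--Hopf factorization. In Sections \ref{s:harm} and \ref{s:ratio} we return to the original walk, first for generating functions and then for each $n$. The last step combines the ladder argument of \cite{BD} with a comparison of $\|G_kv\|$ and $\|G_k\|$ under the conditioning.

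Below, $c$ and $C$ are positive constants which may change from line to line. They depend only on $\mu$ and on the indices shown. A \emph{letter} is an element of the support of $\mu$ and a \emph{word} is a finite sequence of letters. A word $w$ used as a matrix stands for the product of its letters, later letters on the left. Its length is $|w|$, and $\Xi(w)$ is the sum of $\log^+\|g\|$ over its letters. We use the conventions $\min\varnothing=\infty$ and $s^\infty=0$ for $s<1$.

\section{Main results}

The first theorem constructs the harmonic function and gives Spitzer's formula.

\begin{theorem}\label{T1}
Assume \textbf{H1} and \textbf{H2}.

\noindent 1. For every $v\in\VV$ the limit
\[
V(v)=\lim_{s\uparrow1}\frac1{\Lambda(s)}\sum_{n\geq0}s^n\,\PP(\tau_v>n)
\]
exists and is finite. It is positive when $\|v\|$ is large enough.

\noindent 2. Assume also \textbf{H3}. Then $V(v)=\EE(V(g_1v);\tau_v>1)$ for all $v$. One has $V(v)>0$ if and only if $\sup_{n<\tau_v}\|G_nv\|$ is not essentially bounded. Moreover $V(v)\sim c\,U(\log\|v\|)$ as $\|v\|\to\infty$, where $U$ is non-decreasing, subadditive and unbounded.
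\end{theorem}

In particular, for large $v$, $\EE\tau_v<\infty$ if and only if $\sum p_n/n<\infty$, and $\PP(\tau_v=\infty)>0$ if and only if $\sum(1-p_n)/n<\infty$. The next theorem is the precise form of \eqref{intro}.

\begin{theorem}\label{T2}
Assume \textbf{H1--H3}. There is a non-increasing sequence $q_n>0$, with $q_{n+1}/q_n\to1$ and $\sum q_ns^n\sim\Lambda(s)$ as $s\uparrow1$, such that for every $v\in\VV$,
\[
\lim_{n\to\infty}\PP(\tau_v>n)/q_n=V(v).
\]
If $V(v)>0$, then for each $k$ the law of $(g_1,\dots,g_k)$ given $\tau_v>n$ converges in total variation to the law with density $1_{\{\tau_v>k\}}V(G_kv)/V(v)$ with respect to $\mu^{\otimes k}$.
\end{theorem}

In this generality $q_n$ is identified only through its generating function. It becomes explicit under Spitzer's condition.

\begin{theorem}\label{T3}
Assume \textbf{H1} and \textbf{H2}, and let $0<\rho<1$. The following are equivalent:

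\noindent\emph{(i)} $(p_1+\dots+p_n)/n\to\rho$;

\noindent\emph{(ii)} for some $v$, the sequence $\PP(\tau_v>n)$ is regularly varying with index $\rho-1$.

\noindent In this case $\mathcal L(t)=\exp\big(\sum_{k\geq1}(p_k-\rho)(1-1/t)^k/k\big)$ is slowly varying and, for every $v\in\VV$,
\[
\PP(\tau_v>n)=\big(V(v)+o(1)\big)\,\frac{n^{\rho-1}\mathcal L(n)}{\Gamma(\rho)} .
\]
\end{theorem}

To state the conditioned limit theorem, let $(Z_t)$ be a strictly $\alpha$-stable L\'evy process with $0<\alpha\leq2$ and $\PP(Z_1>0)\in(0,1)$. Put $\underline Z_t=\inf_{u\leq t}Z_u$. Among the maximal open intervals on which $\underline Z$ is constant, let $(\gamma,\gamma')$ be the first one of length greater than $1$. The variable $Z^+=Z_{\gamma+1}-\underline Z_{\gamma+1}$ is the endpoint of the stable meander. For standard Brownian motion it has the Rayleigh law.

\begin{theorem}\label{T4}
Assume \textbf{H1} and \textbf{H2}. Suppose that $a_n^{-1}\log\|G_n\|$ converges in law to $Z_1$, where $(a_n)$ is regularly varying with index $1/\alpha$. If $V(v)>0$, then the law of $a_n^{-1}\log\|G_nv\|$ given $\tau_v>n$ converges weakly to that of $Z^+$.
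\end{theorem}

Sufficient conditions on $\mu$ for a stable limit, after centring, are given in \cite{Pe2}. Theorem \ref{T3} needs much less. For example, take a matrix satisfying the assumptions of \cite{GLP} and multiply it by $e^\xi$, where $\xi$ is independent with an arbitrary symmetric law. The central limit theorem for the matrix part gives $p_n\to1/2$. So the exit time has tail index $-1/2$, however heavy the tails of $\xi$ are.

Condition \textbf{H1} cannot be weakened to irreducibility. Let $g_1$ be $\mathrm{diag}(e^{\xi},e^{\xi'})$, with independent standard Gaussian $\xi,\xi'$, followed by the exchange of the two coordinates with probability $1/2$. Then $p_n=3/4$. But for $v=(2,0)^{\mathsf T}$ the process $\log\|G_nv\|$ is a centred Gaussian walk, so $\PP(\tau_v>n)\sim cn^{-1/2}$.

\section{Block decomposition}\label{s:blocks}

Conditions \textbf{H1} and \textbf{H2} are assumed from now on. By \textbf{H2}, for each $z$ there is $n\geq1$ with $\PP(\|G_n\|\leq e^{-z})>0$. The Markov property then gives
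\begin{equation}\label{visits}
\sup_{v\in\VV}\ \sum_{k\geq0}\PP\big(\tau_v>k,\ \|G_kv\|\leq e^z\big)<\infty .
\end{equation}
It also shows that $\tau_v$ has an exponential tail if $\sup_{n<\tau_v}\|G_nv\|$ is essentially bounded.

Given a semigroup $\cS\subset\Gamma_\mu$ and $\kappa>0$, write
\[
\cK=\{u\in\VV:\ \|hu\|\geq e^{-\kappa}\|h\|\,\|u\|\ \text{ for all }h\in\cS\}.
\]

\begin{proposition}\label{P:blocks}
There are $\cS$ and $\kappa$ with $\cS\subset\cK$ and, for each $v\in\VV$, random times $1\leq R_0<R_1<\cdots$ on an enlarged probability space, with the following properties. Call the word $W_j=(g_n)_{R_{j-1}<n\leq R_j}$ the $j$-th block.

\noindent 1. The blocks are i.i.d., they are independent of the word $(g_1,\dots,g_{R_0})$, and their law does not depend on $v$. One has $W_j\in\cS$ and $G_{R_0}v\in\cK$. The length $\lambda_j=|W_j|$ has moments of all orders.

\noindent 2. The variable $\log\|W_1\|$ is not essentially bounded below, and $\PP(\log\|W_1\|\geq t-C)\geq c\,\PP(\log\|g_1\|\geq t)$ for all $t$.

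\noindent 3. Let $\sigma\geq0$ be a stopping time of $(g_n)$ and $R(\sigma)=\min\{R_j:R_j\geq\sigma\}$. If $\varphi\geq0$ is locally bounded and $\mu$-integrable, then on $\{\sigma<\infty\}$,
\[
\EE\Big(\sum_{\sigma<n\leq R(\sigma)}\varphi(g_n)\ \Big|\ g_1,\dots,g_\sigma\Big)\leq C_\varphi .
\]
\end{proposition}

The geometric input is the following lemma, proved in the Appendix. We apply it with $\eta=\delta^2$ and $\delta=1/50$.

\begin{lemma}\label{L:geom}
Let $0<\eta<1$. There exist $\cS$ and $\kappa$ with $\cS\subset\cK$, a number $\beta\in(0,1)$, integers $M_0,M_1\geq1$, a compact $\cC\subset\mathbb G$ with $\mu(\cC)^{M_0}\geq1/2$, and a relatively compact $\mathcal P\subset\mathbb G^{M_1}$ of positive measure, such that the following holds.

Let $a,a'$ be distributed as $(g_1,\dots,g_M)$ conditioned to have all its letters in $\cC$, where $M$ is independent and uniform on $\{1,\dots,M_0\}$. Let $b,b'$ have law $\mu^{\otimes M_1}(\,\cdot\mid\mathcal P)$. Take these four words independent, and put $H^-=ba$ and $H^+=a'b'$. Then for all $h\in\Gamma_\mu\cup\{I\}$ and $u\in\VV$, each of the events
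\[
\{\|hau\|\geq\beta\|h\|\|u\|\},\qquad\{H^-hH^+\in\cS\},\qquad\{H^-u\in\cK\}
\]
has probability at least $1-\eta$.
\end{lemma}

Using independent randomness, cut $(g_n)$ into consecutive \emph{segments} of lengths $M+2M_1+M'$, with fresh uniform $M,M'\in\{1,\dots,M_0\}$, and toss a fair coin for each segment. The segments are i.i.d.\ and have length at most $\bar M=2M_0+2M_1$. A segment is a \emph{slot} if its coin shows heads, its first $M$ and last $M'$ letters lie in $\cC$, and its two middle words of length $M_1$ lie in $\mathcal P$. Let $p_*>0$ be the probability of this event.

The $t$-th slot consists of two halves $H_t^-$ and $H_t^+$, distributed as in Lemma \ref{L:geom}. Let $n_t$ be the time at which $H^-_t$ ends. The possibly empty words between slots are the \emph{gaps}. Thus the sequence reads $X_0,H_1^-,H_1^+,X_1,H_2^-,\dots$, and these words are independent. For $k<t$ let $X_{k,t}$ be the word strictly between slots $k$ and $t$. Let $\cG_t$ be generated by all the gaps and by the $H_k^\pm$ with $k<t$.

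Say that slot $k$ is \emph{linked} to $t$ if $H_t^-X_{k,t}H_k^+\in\cS$. Say that $k$ is \emph{spoilt} at $t$ if the conditional probability, given $\cG_t$, that it is not linked to $t$ exceeds $\delta$. The latter property depends only on the matrix $X_{k,t}H_k^+$. By Lemma \ref{L:geom} and Markov's inequality, whatever the value of $X_{k,t}$,
\begin{equation}\label{fail}
\PP(k\text{ is spoilt at }t\text{ or not linked to }t\mid X_{k,t})\leq2\delta .
\end{equation}

We now run a stack. Initially it holds one element, the \emph{root}, which is never removed. The root is linked to $t$ if $G_{n_t}v\in\cK$. Step $t=1,2,\dots$ has two phases.
\begin{itemize}
\item[(a)] As long as the top element is a slot spoilt at $t$, remove it.
\item[(b)] If the top element is now linked to $t$, push $t$ on the stack. Otherwise discard $t$, and remove the top element unless it is the root.
\end{itemize}
A slot is \emph{permanent} if it is pushed and never removed. Let $t^*$ be the first permanent slot with index at least $t$.

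\begin{lemma}\label{L:stack}
For every finite $(\cG_t)$-stopping time $t$ one has $\EE(2^{t^*-t}\mid\cG_t)\leq2$. This holds for arbitrary deterministic gaps in $\Gamma_\mu\cup\{I\}$.
\end{lemma}

\begin{proof}
Fix the gaps. Run the steps $k+1,k+2,\dots$ from a stack with $k$ on top. Put $\zeta(k)=t$ if $k$ is removed in phase (a) of step $t$, $\zeta(k)=t+1$ if it is removed in phase (b) of step $t$, and $\zeta(k)=\infty$ if it is never removed. This is a stopping time, and it is a function of $\omega_k=(H_k^+,X_k,H_{k+1}^-,\dots)$. We claim that
\begin{equation}\label{zeta}
\EE\big(2^{\zeta(k)-k};\ \zeta(k)<\infty\big)\leq1/4 .
\end{equation}

Define $t_1=k+1$ and $t_{j+1}=\zeta(t_j)$. Until it is removed, slot $k$ is examined exactly at the steps $t_j$. Neither $t_j$ nor $X_{k,t_j}$ depends on $H_k^+$ or $H^-_{t_j}$, so \eqref{fail} applies at each $t_j$. Let
\[
\phi_n=\sup_k\EE\big(2^{\zeta(k)-k};\ \zeta(k)\leq k+n\big),
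\]
so that $\phi_0=0$. If $\zeta(k)\leq k+n+1$ and $k$ is removed at step $t_j$, then $\zeta(k)\leq t_j+1$ and $t_{i+1}-t_i\leq n$ for $i<j$. By the strong Markov property,
\[
\phi_{n+1}\leq\sum_{j\geq1}2\cdot2\delta\cdot2\phi_n^{\,j-1}=\frac{8\delta}{1-\phi_n}.
\]
By induction $\phi_n\leq1/4$ for all $n$, which is \eqref{zeta}.

Now put $u_1=t$. Let $u_{i+1}=\zeta(u_i)$ if $u_i$ is pushed, and $u_{i+1}=u_i+1$ otherwise. After phase (a) the top element is the root or is not spoilt. So, given $\cG_{u_i}$, slot $u_i$ is pushed with probability at least $1-\delta$. Hence
\[
\EE\big(2^{u_{i+1}-u_i};\ u_{i+1}<\infty\mid\cG_{u_i}\big)\leq2\delta+1/4\leq1/2 .
\]
The last finite $u_i$ is permanent, and summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:blocks}]
Let $k_0<k_1<\cdots$ be the permanent slots and $R_j=n_{k_j}$. The elements below a permanent slot are never removed. So the root is linked to $k_0$, and $k_{j-1}$ is linked to $k_j$. This gives $G_{R_0}v\in\cK$ and $W_j\in\cS$.

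The event $\{k_j=t\}$ is the intersection of two events. The first is that after step $t$ the stack holds $j+1$ slots, with $t$ on top. This event, and the content of the stack, are determined by the words up to $H_t^-$. The second is $\{\zeta(t)=\infty\}$. It depends only on $\omega_t$, and on it the later blocks are a fixed function of $\omega_t$. Therefore, given the initial word and the first $j$ blocks, the later blocks have the law of this function under $\PP(\,\cdot\mid\zeta(t)=\infty)$. This law does not depend on $j$, $t$ or $v$, which proves the independence statements. On the event $\{k_0=1\}$, which has positive probability, $k_1=2^*$. Gap lengths have exponential tails, so Lemma \ref{L:stack} gives all the moments of $\lambda_1$.

By this description and \eqref{fail}, for any set $E$ of words, the first block has the form $H^-XH^+$ with a single gap $X\in E$ with probability at least $(1-2\delta)\PP(X_1\in E)$. In that case $\log\|W_1\|=\log\|X\|+O(1)$. The letters of a segment whose coin shows tails are unconstrained. Taking for $X$ many such segments and using \textbf{H2}, we see that $\log\|W_1\|$ is unbounded below. Taking one such segment, with all its letters but the first in $\cC$, we get the inequality in claim 2.

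For claim 3, the segment containing the $\sigma$-th letter has at most $\bar M$ further letters. They contribute at most $\bar M\int\varphi\,d\mu$. Let $t$ be the first slot after that segment, with $t=1$ if $\sigma=0$. It is a $(\cG_t)$-stopping time, and $R(\sigma)\leq n_{t^*}$. The rest of the gap $X_{t-1}$ and the gaps $X_t,X_{t+1},\dots$ are copies of $X_0$ independent of $g_1,\dots,g_\sigma$. By Wald's identity each of them contributes a bounded expectation, and so does each slot. Finally $\PP(t^*\geq t+i\mid\cG_t)\leq2^{1-i}$, and $\cG_t$ contains the gaps. Summing over $i$ gives the claim.
\end{proof}

We record two consequences. By claim 3 with $\varphi=1$, and because the letters after $\sigma$ are i.i.d.,
\begin{equation}\label{tight}
\sum_{\sigma<n\leq R(\sigma)}\log N(g_n)\ \text{ is tight given }g_1,\dots,g_\sigma,
\end{equation}
uniformly in $v$, in $\sigma$ and in the conditioning. Next put $m=\EE\lambda_1$. Applying the ergodic theorem once to the letters and once to the blocks gives, for measurable $F\geq0$,
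\begin{equation}\label{stat}
\EE F(g_1,g_2,\dots)=\frac1m\,\EE\sum_{R_0\leq k<R_1}F(g_{k+1},g_{k+2},\dots).
\end{equation}

\section{Spitzer's formula for the block walk}\label{s:WH}

Put $L_j=\lambda_1+\dots+\lambda_j$, $\ell(i,j)=\log\|W_j\cdots W_{i+1}\|$ and $\ell_j=\ell(0,j)$. Since $\cS\subset\cK$ is a semigroup, any sequence of blocks satisfies
\begin{equation}\label{qa}
\ell(i,j)+\ell(j,k)-\kappa\leq\ell(i,k)\leq\ell(i,j)+\ell(j,k),\qquad i\leq j\leq k .
\end{equation}
Define the \emph{descent times} by $T_0=0$ and $T_{i+1}=\min\{j>T_i:\ell(T_i,j)\leq0\}$. The groups of blocks between consecutive descent times are called \emph{descents}. They are i.i.d.\ up to the first infinite one. The sequence $\ell_{T_i}$ is non-increasing, and
\begin{equation}\label{floor}
\ell_j\geq\ell_{T_i}-\kappa\qquad\text{for }T_i\leq j<T_{i+1}.
\end{equation}
Let $D=L_{T_1}$ and $A(s)=\EE\sum_{0\leq n<D}s^n$. If $\iota$ is a stopping time for the descents, with $T_i<\infty$ on $\{\iota>i\}$, then
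\begin{equation}\label{wald}
\EE\sum_{n<L_{T_\iota}}s^n=A(s)\sum_{i\geq0}\EE\big(s^{L_{T_i}};\ \iota>i\big),
\end{equation}
and the last sum increases to $\EE\iota$ as $s\uparrow1$. The aim of this section is the following statement.

\begin{proposition}\label{P:WH}
As $s\uparrow1$, the ratio $A(s)/\Lambda(s)$ has a limit in $(0,\infty)$.
\end{proposition}

We begin with a Kolmogorov--Rogozin inequality. As in the scalar case, it comes from Sperner's theorem: an antichain of subsets of an $n$-set has at most $\binom n{[n/2]}\leq2^n/\sqrt{n+1}$ elements. Put $\psi(t)=\PP(|\ell_1|\geq t)$, which is positive for all $t$.

\begin{lemma}\label{L:conc}
There is $t_0$ such that for $t\geq t_0$ and $j\geq0$,
\[
\sup_z\PP(z\leq\ell_j\leq z+t)\leq2\big((j+1)\psi(t)\big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Choose $t_0>8\kappa$ with $\PP(|\ell_1|\leq t_0/4)\geq1/2$. One of the sets $\{\ell_1\geq t\}$ and $\{\ell_1\leq-t\}$ has mass at least $\psi(t)/2$. So a block can be sampled as follows. With probability $\psi(t)$, a fair coin chooses between a random block in that set and a random block with $|\ell_1|\leq t_0/4$. Otherwise another law is used.

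Condition on everything except the $n$ coins used for the first $j$ blocks. By \eqref{qa}, switching one coin to the first choice changes $\ell_j$ by at least $t-t_0/4-2\kappa>t/2$, always in the same direction. The outcomes for which $\ell_j$ falls in a given interval of length $t/2$ therefore form an antichain. Since $n$ is binomial, $\EE(n+1)^{-1}\leq((j+1)\psi(t))^{-1}$, and the lemma follows.
\end{proof}

Call $j$ a \emph{record} if $\ell(i,j)\leq0$ for all $0\leq i\leq j$. Suppose that $j$ is a record. By subadditivity, $j'>j$ is then a record if and only if it is one for the sequence shifted by $j$. So the records form a renewal process. Let $T^*$ be the first positive record.

Now extend $(W_1,\dots,W_j)$ periodically to $\mathbb Z$. Call $k$ a \emph{cyclic record} if $\ell(i,k)\leq0$ for all $i\leq k$. By subadditivity it is enough to check this for $k-j\leq i\leq k$. Let $N_j$ be the number of cyclic records in $\{1,\dots,j\}$.

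\begin{lemma}\label{L:cyc}
For $0\leq s<1$,
\[
1-\EE s^{L_{T^*}}=\exp\Big(-\sum_{j\geq1}\frac1j\,\EE\big(s^{L_j};\ N_j\geq1\big)\Big).
\]
\end{lemma}

\begin{proof}
The index $j$ is a cyclic record if and only if it is a record. When it is, $0$ is a cyclic record too, so the cyclic records in $\{1,\dots,j\}$ are exactly the records. The law of the blocks, $L_j$ and $N_j$ are invariant under rotation. Hence for $i\geq1$,
\[
\EE(s^{L_j};\ N_j=i)=\frac ji\,\EE(s^{L_j};\ j\text{ is the $i$-th positive record}).
\]
Dividing by $j$ and summing over $j$ and $i$ gives $\sum_i(\EE s^{L_{T^*}})^i/i$.
\end{proof}

Call a descent \emph{steep} if it is finite and $\ell(T_i,T_{i+1})\leq-\kappa$. This has probability at least $c_1=\PP(\ell_1\leq-\kappa)>0$.

\begin{lemma}\label{L:rec}
1. The ratio $(1-\EE s^{L_{T^*}})/((1-s)A(s))$ has a limit in $[1,1/c_1]$ as $s\uparrow1$.

\noindent 2. The events $\{N_j\geq1\}$ and $\{\ell_j\leq0\}$ differ by a set of probability at most $Cj^{-1/4}$.
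\end{lemma}

\begin{proof}
1. Every record $j>0$ is a descent time: if $T_i$ is the last descent time before $j$, then $\ell(T_i,j)\leq0$.

Conversely, for $T_i\leq a<T_{i+1}$ we have $\ell(T_i,a)\geq0$. By \eqref{qa}, $\ell(a,T_{i+1})\leq\ell(T_i,T_{i+1})+\kappa$. It follows that $\ell(a,T_i)\leq\kappa$ for all $a\leq T_i$, and that every steep descent ends at a record. Thus $T^*=T_\iota$ with $1\leq\EE\iota\leq1/c_1$, and \eqref{wald} applies.

2. If $k\in\{1,\dots,j\}$ is a cyclic record, then
\[
\ell_j\leq\ell(k,j)+\ell(0,k)\leq\ell(k-j,k)+\kappa\leq\kappa .
\]

For the converse put $b=\lceil j^{1/4}\rceil$. Outside an event of probability $j(1-c_1)^b$, the descents completed by time $j$ contain no run of $b$ non-steep ones. Let $k$ be the end of the last steep descent among them, or $k=0$ if there is none. Then $k$ is a record. For $k\leq a\leq j$, the interval $[k,a]$ consists of fewer than $b$ non-steep descents and one incomplete descent, so $\ell(k,a)\geq-2\kappa b$. In the periodic sequence we get
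\[
\ell(a-j,k)\leq\ell(a,j)+\ell_k\leq\ell_j-\ell(k,a)+2\kappa\leq\ell_j+2\kappa(b+1).
\]
So $k$ is a cyclic record as soon as $\ell_j\leq-2\kappa(b+1)$. Finally, by Lemma \ref{L:conc} with $t=t_0$, $\PP(|\ell_j|\leq2\kappa(b+1))\leq Cb/\sqrt j$.
\end{proof}

It remains to pass from the number of blocks to the number of letters.

\begin{lemma}\label{L:time}
The difference
\[
\sum_{n\geq1}\frac{s^n}n(1-p_n)-\sum_{j\geq1}\frac1j\,\EE(s^{L_j};\ \ell_j\leq0)
\]
has a finite limit as $s\uparrow1$.
\end{lemma}

\begin{proof}
Let $Q(t)=\sum_{j\geq0}(j+1)^{-1}\sup_z\PP(z\leq\ell_j\leq z+t)$ for $t\geq0$. This function is non-decreasing and subadditive. By Lemma \ref{L:conc}, $Q(t)\leq C+\log(1/\psi(t))$. Now $\PP(\psi(|\ell_1|)\leq u)\leq u$, so $Q(|\ell_1|)$ is square integrable. The same argument and claim 2 of Proposition \ref{P:blocks} show that $Q(\log^+\|g_1\|)$ is square integrable.

By \eqref{stat}, the sum of $Q(\log^+\|g\|)^2$ over the letters of $W_1$ is then integrable. Put $Y_j=\Xi(W_j)+|\log\|W_j\||+\kappa$. Subadditivity of $Q$, the Cauchy--Schwarz inequality and $\EE\lambda_1^3<\infty$ give
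\begin{equation}\label{QY}
\EE\big(\lambda_1Q(Y_1)\big)<\infty .
\end{equation}

By \eqref{stat} the letters can be realized as follows. Take a block $W_0$ whose law is biased by its length. Keep its last $r_0$ letters, with $r_0$ uniform on $\{1,\dots,|W_0|\}$, and append independent blocks $W_1,W_2,\dots$. Put $r_j=r_0+L_j$. For $r_j\leq n<r_{j+1}$, submultiplicativity gives
\[
\ell(-1,j+1)-\Xi(W_0)-\Xi(W_{j+1})\leq\log\|G_n\|\leq\ell_j+\Xi(W_0)+\Xi(W_{j+1}).
\]
With \eqref{qa} this yields $|\log\|G_n\|-\ell_j|\leq Y_0+Y_{j+1}$. So the events $\{\|G_n\|\leq1\}$ and $\{\ell_j\leq0\}$ can differ only if $|\ell_j|\leq Y_0+Y_{j+1}$. The expected sum of $1/n$ over such $n$ and over $n<r_0$ is at most
\[
\EE r_0+\sum_{j\geq0}\frac{\EE(\lambda_{j+1};\ |\ell_j|\leq Y_0+Y_{j+1})}{j+1}\leq\EE r_0+\EE\big(\lambda_1Q(2Y_0+2Y_1)\big),
\]
which is finite by \eqref{QY}. Since $\lambda_{j+1}$ has mean $m$ and is independent of $(L_j,\ell_j)$, it suffices to show that $\sum_{j\geq1}d_j(s)$ converges as $s\uparrow1$, where
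\[
d_j(s)=\EE\Big(\sum_{r_j\leq n<r_{j+1}}\Big(\frac{s^n}n-\frac{s^{L_j}}{mj}\Big);\ \ell_j\leq0\Big).
\]
Here $n\geq L_j\geq j$ and $(1-s)s^{L_j}\leq1/j$. So each summand is bounded in absolute value by $j^{-2}(2r_0+2\lambda_{j+1}+|L_j-mj|)$. Hence $|d_j(s)|\leq Cj^{-3/2}$ uniformly in $s$, and dominated convergence concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:WH}]
Lemma \ref{L:cyc}, claim 2 of Lemma \ref{L:rec} and Lemma \ref{L:time} give
\begin{equation}\label{factor}
1-\EE s^{L_{T^*}}\sim c\exp\Big(-\sum_{n\geq1}\frac{s^n}n(1-p_n)\Big)=c\,(1-s)\Lambda(s).
\end{equation}
Now use claim 1 of Lemma \ref{L:rec}.
\end{proof}

\begin{corollary}\label{C:sup}
If $\Lambda(1)=\infty$, then $\limsup_n\|G_nv\|=\infty$ a.s.\ for every $v\in\VV$.
\end{corollary}

\begin{proof}
The array $\log\|W_{i+1}\cdots W_j\|$, with the factors in the opposite order, also satisfies \eqref{qa}. Its value at $(0,j)$, jointly with $L_j$, has the law of $(\ell_j,L_j)$. So \eqref{factor} holds for its records as well. Reversing the first $j$ blocks turns the event that $j$ is such a record into $\{\max_{i\leq j}\ell_i\leq0\}$. Thus
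\[
(1-s)\sum_{j\geq0}\EE\Big(s^{L_j};\ \max_{i\leq j}\ell_i\leq0\Big)\sim c/\Lambda(s)\to0 .
\]
Since $(1-s)\sum s^{L_j}\to1/m$ a.s., Fatou's lemma gives $\PP(\sup_j\ell_j\leq0)=0$. As $\ell_1$ is unbounded below, subadditivity then gives $\PP(\sup_j\ell_j\leq z)=0$ for all $z$. It remains to use $G_{R_0}v\in\cK$.
\end{proof}

\section{The harmonic function and proof of Theorem \ref{T1}}\label{s:harm}

For $y\in\RR$ define
\[
\theta(y)=\min\{j\geq0:\ell_j\leq-y\},\qquad\iota(y)=\min\{i\geq0:T_i=\infty\text{ or }\ell_{T_i}\leq-y\}.
\]
Put $U(y)=\EE\iota(y)$ and $B_s(y)=\EE\sum_{n<L_{\theta(y)}}s^n$. The function $U$ is non-decreasing and vanishes for $y\leq0$. It is finite, because each steep descent lowers $\ell_{T_i}$ by at least $\kappa$. By subadditivity of $\ell$, $U(y+z)\leq U(y)+U(z)$. By \eqref{floor}, $T_{\iota(y-\kappa)}\leq\theta(y)\leq T_{\iota(y)}$. So \eqref{wald} gives
\begin{equation}\label{B}
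B_s(y)\leq A(s)U(y),\qquad\liminf_{s\uparrow1}B_s(y)/A(s)\geq U(y-\kappa).
\end{equation}

The next lemma takes the place of a moment assumption.

\begin{lemma}\label{L:int}
$\EE\,U(\log^+\|g_1\|)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{qa}, $B_s(1)\geq\EE(s^{\lambda_1}B_s(\ell_1-\kappa))$. Divide by $A(s)$ and use \eqref{B} and Fatou's lemma. This gives $\EE\,U(\ell_1-2\kappa)\leq U(1)$. Claim 2 of Proposition \ref{P:blocks} and the subadditivity of $U$ finish the proof.
\end{proof}

Write $\Xi[\sigma]=\sum_{\sigma<n\leq R(\sigma)}\log^+\|g_n\|$. By the lemma and claim 3 of Proposition \ref{P:blocks},
\begin{equation}\label{over}
\EE\big(R(\sigma)-\sigma+U(\Xi[\sigma]);\ \sigma<\infty\big)\leq C .
\end{equation}
Put $F_s(v)=\sum_ns^n\PP(\tau_v>n)$, $y_j=\log\|G_{R_j}v\|$ and $\bar U(v)=\EE\,U(y_0)$. Since $G_{R_0}v\in\cK$,
\begin{equation}\label{yj}
y_0+\ell_j-\kappa\leq y_j\leq y_0+\ell_j .
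\end{equation}
By \eqref{over} with $\sigma=0$, we have $\bar U(v)\leq U(\log\|v\|)+C$.

\begin{lemma}\label{L:two}
For all $v\in\VV$,
\[
F_s(v)\leq C+A(s)\bar U(v),\qquad\liminf_{s\uparrow1}F_s(v)/A(s)\geq\bar U(v)-C .
\]
\end{lemma}

\begin{proof}
Let $\vartheta=R_{\theta(y_0)}$. By \eqref{yj}, $\tau_v\leq\vartheta$. Moreover
\[
\EE\sum_{n<\vartheta}s^n=\EE\sum_{n<R_0}s^n+\EE\big(s^{R_0}B_s(y_0)\big).
\]
With \eqref{B} this gives the upper bound. It also shows that the lower limit of $A(s)^{-1}\EE\sum_{n<\vartheta}s^n$ is at least $\bar U(v)-U(\kappa)$.

On $\{\tau_v<\infty\}$ define $J$ by $R_J=R(\tau_v)$. This is a stopping time for the blocks, and $y_0+\ell_J\leq y_J+\kappa\leq\Xi[\tau_v]+\kappa$. By subadditivity, $\vartheta$ comes no later than the time at which the block walk restarted at $J$ reaches $(-\infty,-(y_0+\ell_J)]$. Therefore, by \eqref{B} and \eqref{over},
\[
\EE\sum_{\tau_v\leq n<\vartheta}s^n\leq\EE\big(R_J-\tau_v+B_s(\Xi[\tau_v]+\kappa);\ \tau_v<\infty\big)\leq CA(s).
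\]
Subtracting gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P:WH} we may replace $\Lambda$ by $A$. There are three cases.

\emph{Case $\sum p_n/n<\infty$.} Then $A(1)<\infty$, and Lemma \ref{L:two} gives $\EE\tau_v<\infty$. The limit is $V(v)=\EE\tau_v/\Lambda(1)>0$.

\emph{Case $\sum(1-p_n)/n<\infty$.} Then $(1-s)\Lambda(s)$ has a positive limit. So $V(v)=c\,\PP(\tau_v=\infty)$, and $\delta_0=\PP(T_1=\infty)>0$. On $\{T_1=\infty,\ y_0>z+\kappa\}$ all the $y_j$ exceed $z$. On this event, $\tau_v<\infty$ therefore forces $\Xi[\tau_v]>z$. Hence
\[
\PP(\tau_v=\infty)\geq\delta_0\,\PP(y_0>z+\kappa)-\PP(\tau_v<\infty,\ \Xi[\tau_v]>z).
\]
By \eqref{tight} this is positive if first $z$ and then $\|v\|$ are taken large.

\emph{Case \textbf{H3}.} Then $A(s)\to\infty$ and $(1-s)A(s)\to0$. So all descents are finite and $U$ is unbounded. Also $\tau_v<\infty$ a.s., by Lemma \ref{L:two}. Let $\overline V(v)$ and $\underline V(v)$ be the upper and lower limits of $F_s(v)/A(s)$. By Lemma \ref{L:two} both are within $C$ of $\bar U(v)$. For each $k$,
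\[
F_s(v)=\sum_{n<k}s^n\PP(\tau_v>n)+s^k\,\EE\big(F_s(G_kv);\ \tau_v>k\big).
\]
The ratio $F_s(G_kv)/A(s)$ is dominated by $C+U(\log\|v\|)+\sum_{i\leq k}U(\log^+\|g_i\|)$, which is integrable. Fatou's lemma in both directions gives
\[
\overline V(v)-\underline V(v)\leq\EE\big((\overline V-\underline V)(G_kv);\ \tau_v>k\big)\leq C\,\PP(\tau_v>k).
\]
Letting $k\to\infty$, we see that $V_0(v)=\lim F_s(v)/A(s)$ exists and that
\begin{equation}\label{V0}
|V_0(v)-\bar U(v)|\leq C .
\end{equation}
Dominated convergence with $k=1$ shows that $V_0$ is harmonic, and $V$ is a positive multiple of $V_0$.

Next, $\bar U(v)\geq\PP(y_0\geq\log\|v\|-z)\,(U(\log\|v\|)-U(z))$ for $z>0$. With \eqref{tight} and the upper bound on $\bar U$, this gives $V_0(v)\sim U(\log\|v\|)$. In particular $V>0$ for large $\|v\|$. By harmonicity, $V(v)>0$ whenever $\sup_{n<\tau_v}\|G_nv\|$ is not essentially bounded. In the opposite case $\EE\tau_v<\infty$, so $V(v)=0$.
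\end{proof}

\section{Comparison argument and proof of Theorem \ref{T2}}\label{s:ratio}

Assume \textbf{H3}. No Tauberian theorem is available in this generality, so we have to work at a fixed time $n$. With $x$ ranging over the unit vectors of $\RR^d$, put
\[
f(n,y)=\inf_x\PP(\tau_{e^yx}>n),\qquad\bar f(n,y)=\PP(\tau_{e^yI}>n).
\]
Both functions are non-increasing in $n\in\mathbb Z$, non-decreasing in $y$, and equal to $1$ for $n\leq0$. If $\|v\|=e^y$, then $f(n,y)\leq\PP(\tau_v>n)\leq\bar f(n,y)$. Fix $y_*>0$ such that $V(v)>0$ for $\|v\|\geq e^{y_*}$.

The events in the next two proofs are defined by strict inequalities on the $\|G_ix\|$. Their probabilities are therefore lower semicontinuous in $x$. By compactness, positivity and monotone convergence for each $x$ then give bounds that are uniform in $x$.

\begin{lemma}\label{L:climb}
For $\eps>0$, $y\geq y_*$ and integers $n$ and $h\geq0$,
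\[
f(n-h,y+h)\leq C_\eps e^{\eps h}f(n,y).
\]
\end{lemma}

\begin{proof}
Take an integer $h_0\geq(\log2)/\eps$. By Corollary \ref{C:sup} there is $z>0$ with the following property. For every $x$, with probability greater than $1/2$, there is $k\geq h_0$ such that $\|G_kx\|>e^{h_0}$ and $\min_{i\leq k}\|G_ix\|>e^{-z}$. Hence $f(n,y)\geq\frac12f(n-h_0,y+h_0)$ for $y\geq z$.

Since $V(e^{y_*}x)>0$, the sequence $\|G_kx\|$ exceeds $e^z$ before falling to $e^{-y_*}$ with a probability bounded below in $x$. Hence $f(n,y)\geq c_\eps f(n,y+z)$ for $y\geq y_*$. Apply this inequality once and the previous one $\lceil h/h_0\rceil$ times.
\end{proof}

In particular $f(n,y_*)\geq c_\eps e^{-\eps n}$ for $n\geq0$. Write $\Xi_k=\sum_{i\leq k}\log^+\|g_i\|$.

\begin{lemma}\label{L:ui}
For each fixed $k$, the variables $f(n,y+\Xi_k)/f(n,y)$, with $n\in\mathbb Z$ and $y\geq y_*$, are uniformly integrable.
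\end{lemma}

\begin{proof}
Call a letter \emph{big} if its norm exceeds $e^K$, where $K>0$ is so large that $\cC$ contains no big letter. Let $N_0$ bound $N(w)$ for the words $w$ with at most $M_0$ letters, all in $\cC$. Let $\Omega_i$ be the event that none of $g_1,\dots,g_i$ is big, $\min_{j\leq i}\|G_jx\|>e^{-y_*}$ and $\|G_ix\|>N_0/\beta$. Since $\EE\tau_{e^{y_*}x}=\infty$, \eqref{visits} shows that
\[
S(K):=\inf_x\sum_i\PP(\Omega_i)\longrightarrow\infty\qquad\text{as }K\to\infty .
\]

For $1\leq M\leq M_0$ consider the following event. The event $\Omega_i$ occurs, the next $M$ letters lie in $\cC$, and the following letter $g$ is big and satisfies $\|gG_{i+M}x\|\geq\beta\|g\|\|G_ix\|$. On this event the walk started at $e^yx$ has not yet been killed, and it has reached a norm at least $e^y\|g\|$. For fixed $M$ these events are disjoint as $i$ varies, because $g$ is the first big letter. Averaging over $M$ and using the first event of Lemma \ref{L:geom}, we obtain
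\[
f(n,y)\geq\tfrac14\,S(K)\ \EE\big(f(n,y+\log\|g_1\|);\ g_1\text{ is big}\big).
\]
Together with Lemma \ref{L:climb}, this gives $\EE f(n,y+\Xi_1)\leq Cf(n,y)$. Integrating one letter at a time, the expectation of $f(n,y+\Xi_k)/f(n,y)$ on the event that one of the $k$ letters is big is at most $4kC^{k-1}/S(K)$. On the complementary event the ratio is bounded, by Lemma \ref{L:climb}.
\end{proof}

The main step says that, when the operator norm survives, so does every large vector.

\begin{proposition}\label{P:comp}
For all $n$ and $y\geq y_*$ one has $\bar f(n,y)\leq Cf(n,y)$. Moreover, for each $\eps>0$ there is $z$ such that, for all $n$, all $y\geq y_*$ and all unit vectors $x$,
\[
\PP\big(\tau_{e^{y+z}x}\leq n<\tau_{e^yI}\big)\leq\eps f(n,y).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Alignment at all times.} Run the stack of Section \ref{s:blocks} with $v=x$. Let $t(i)$ be the number of slots among the first $i$ segments. Take the stack after step $t(i)$, and perform phase (a) as if a new slot began after the first $o$ letters of segment $i+1$. Here $o$ ranges from $0$ to the length of that segment. Let $\mathcal B_i$ be the event that, for some $o$, only the root remains.

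Condition on segment $i+1$, on which of the first $i$ segments are slots, and on the contents of those that are not. For fixed $o$, modify the gap after slot $t(i)$ so that it ends at the chosen position. If only the root remains, then none of the first $t(i)$ slots is permanent in the modified sequence. So by Lemma \ref{L:stack}, the conditional probability of $\mathcal B_i$ is at most
\begin{equation}\label{Bi}
(\bar M+1)\,2^{1-t(i)}\leq C\,2^{-t(i+1)} .
\end{equation}

Fix $i_0\geq1$ and a compact $\cC'\subset\mathbb G$. Let $\Omega'$ be the event that the first $i_0\bar M$ letters lie in $\cC'$. We claim that on $\Omega'\smallsetminus\bigcup_{i\geq i_0}\mathcal B_i$,
\begin{equation}\label{align}
\|G_kx\|\geq e^{-z}\|G_k\|\qquad\text{for all }k,
\end{equation}
where $z>0$ depends only on $i_0$ and $\cC'$. This is clear for $k\leq i_0\bar M$. From the end of segment $i_0$ onwards the stack is never reduced to the root. So its lowest slot $t$ does not change, and $n_t\leq i_0\bar M$. For $k>i_0\bar M$, perform phase (a) as if a new slot began after time $k$. The top slot that remains is not spoilt, and consecutive slots in the stack are linked. So there is a possible value $H$ of $H^-$ with $HG_{n_t,k}\in\cS$. Since $G_{n_t}x\in\cK$ and $N(H)$ is bounded,
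\[
\|G_kx\|\geq c\,\|G_{n_t,k}\|\,\|G_{n_t}x\|\geq c\,\|G_k\|\,\|G_{n_t}x\|/\|G_{n_t}\| .
\]
This proves \eqref{align}.

\emph{Step 2. The error term.} By Lemma \ref{L:ui} we can fix an integer $K\geq\bar M$ such that $\Xi\leq K$ on every slot and
\[
\EE\big(f(n,y+\Xi_{\bar M});\ \Xi_{\bar M}>K\big)\leq\frac{p_*}4f(n,y)\qquad(y\geq y_*).
\]
Let $\xi_i$ be the maximum of $K$ and the value of $\Xi$ on segment $i$. For a function $\phi(n,y)\geq0$ put
\begin{align*}
\mathcal E\phi(n,y)={}&\EE\big(\phi(n-i_0\bar M,\ y+\Xi_{i_0\bar M});\ \Omega'^{\,c}\big)\\
&+C\sum_{i>i_0}\EE\big(2^{-t(i)}\phi(n-i\bar M,\ y+\xi_1+\dots+\xi_i)\big),
\end{align*}
with $C$ as in \eqref{Bi}. Given the first $i$ segments, the probability of $\{\tau_{e^yI}>n\}$ is at most $\bar f(n-i\bar M,y+\xi_1+\dots+\xi_i)$. This bound does not depend on the contents of the slots. A similar bound holds given the first $i_0\bar M$ letters. So \eqref{Bi} and \eqref{align} give
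\begin{equation}\label{err}
\PP\big(\tau_{e^{y+z}x}\leq n<\tau_{e^yI}\big)\leq\mathcal E\bar f(n,y).
\end{equation}

By the choice of $K$,
\[
\EE\big(2^{-t(1)}f(n,y+\xi_1)\big)\leq(1-p_*/4)\,f(n,y+K).
\]
Iterating, the $i$-th term of the series in $\mathcal Ef(n,y)$ is at most $(1-p_*/4)^if(n-iK,y+iK)$. By Lemma \ref{L:climb} this is at most $Ce^{-ci}f(n,y)$. Given $\eps>0$, choose first $i_0$ and then, by Lemmas \ref{L:climb} and \ref{L:ui}, the set $\cC'$, so that
\begin{equation}\label{small}
\mathcal Ef(n,y)\leq\eps f(n,y)\qquad\text{for all }n\text{ and all }y\geq y_* .
\end{equation}

\emph{Step 3. Induction.} Take $\eps=1/2$ and the corresponding $z=z_0$. We show that $\bar f(n,y)\leq2f(n,y+z_0)$ for all $y\geq y_*$, by induction on $n$. This is trivial for $n\leq0$. The operator $\mathcal E$ involves only smaller values of $n$ and larger values of $y$. So \eqref{err}, the induction hypothesis and \eqref{small} give
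\[
\bar f(n,y)\leq f(n,y+z_0)+2\,\mathcal Ef(n,y+z_0)\leq2f(n,y+z_0).
\]
By Lemma \ref{L:climb}, $\bar f\leq Cf$ for $y\geq y_*$. Inserting this in \eqref{err}, and using \eqref{small} with an arbitrary $\eps$, proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $v$ with $V(v)>0$, and let $y=\max\{y_*,\log\|v\|\}$. Then $\tau_v\leq\tau_{e^yI}$. Also $\PP(\tau_v>n)\geq c_vf(n,y)$, because the walk can exceed $e^y$ before $\tau_v$. By Proposition \ref{P:comp}, for each $\eps\in(0,1)$ there is $z$ such that
\begin{equation}\label{both}
\PP(\tau_u>n\mid\tau_v>n)\geq1-\eps\qquad\text{for all }n\text{ and all }u\in\VV\text{ with }\|u\|>e^z .
\end{equation}

Put $\sigma_0=0$ and $\sigma_{i+1}=\min\{n>\sigma_i:\|G_{\sigma_i,n}v\|\leq1\}$. The increments of this sequence are independent copies of $\tau_v$. For any $u\in\VV$ we have $F_s(u)\leq F_s(v)\sum_i\PP(\sigma_i<\tau_u)$, and hence
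\[
\sum_{i\geq0}\PP(\sigma_i<\tau_u)\geq V(u)/V(v).
\]
The events
\[
\{\sigma_i\leq n,\ \ \|G_{\sigma_i}u\|>e^z,\ \ \sigma_{i+1}>\sigma_i+n,\ \ \tau_u>\sigma_i+n\},\qquad i\geq0,
\]
are disjoint and contained in $\{\tau_u>n\}$. By \eqref{both}, the $i$-th one has probability at least
\[
(1-\eps)\,\PP(\tau_v>n)\,\PP\big(\sigma_i\leq n,\ \sigma_i<\tau_u,\ \|G_{\sigma_i}u\|>e^z\big).
\]
Summing over $i$ and using \eqref{visits}, we get
\[
\liminf_{n\to\infty}\frac{\PP(\tau_u>n)}{\PP(\tau_v>n)}\geq(1-\eps)\frac{V(u)}{V(v)}-C_{\eps,v},
\]
with a constant that does not depend on $u$. Apply this to $G_ku$ on $\{\tau_u>k\}$. By Fatou's lemma and harmonicity, for $k\geq1$,
\[
\liminf_{n\to\infty}\frac{\PP(\tau_u>n+1)}{\PP(\tau_v>n)}\geq\liminf_{n\to\infty}\frac{\PP(\tau_u>n+k)}{\PP(\tau_v>n)}\geq(1-\eps)\frac{V(u)}{V(v)}-C_{\eps,v}\PP(\tau_u>k).
\]
Let $k\to\infty$ and then $\eps\to0$. The left side is thus at least $V(u)/V(v)$.

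Put $q_n=\PP(\tau_v>n)/V(v)$. Taking $u=v$ gives $q_{n+1}/q_n\to1$. If $V(u)>0$, exchanging $u$ and $v$ gives $\PP(\tau_u>n)/q_n\to V(u)$. If $V(u)=0$, then $\tau_u$ has an exponential tail and the same conclusion holds. The generating function of $q_n$ is given by Theorem \ref{T1}.

Finally, the density of $(g_1,\dots,g_k)$ given $\tau_v>n$ converges pointwise to $1_{\{\tau_v>k\}}V(G_kv)/V(v)$. This limit has integral $1$, so Scheff\'e's lemma applies.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

We use Karamata's theorem \cite[XIII.5]{Fe} in the following form. Let $c_n\geq0$, $\rho>0$ and let $\mathcal L$ be slowly varying. Then $\sum c_ns^n\sim(1-s)^{-\rho}\mathcal L(1/(1-s))$ is equivalent to $\sum_{k\leq n}c_k\sim n^\rho\mathcal L(n)/\Gamma(\rho+1)$. If $c_n$ is monotone, it is also equivalent to $c_n\sim n^{\rho-1}\mathcal L(n)/\Gamma(\rho)$.

\begin{proof}[Proof of Theorem \ref{T3}]
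We have $\Lambda(s)=(1-s)^{-\rho}\mathcal L(1/(1-s))$ and $s\Lambda'(s)/\Lambda(s)=\sum p_ns^n$. By Karamata's theorem, (i) is equivalent to $(1-s)\Lambda'(s)/\Lambda(s)\to\rho$. As $\Lambda'$ is monotone, this is equivalent to slow variation of $\mathcal L$.

Condition (i) implies \textbf{H3}. Theorem \ref{T2} and Karamata's theorem applied to $q_n$ then give the asymptotic formula, and hence (ii).

Conversely, assume (ii). Then $\EE\tau_v=\infty$, so $\Lambda(1)=\infty$ by Theorem \ref{T1}, and the walk can reach any norm before $\tau_v$. Since $\tau_v<\infty$ a.s., Theorem \ref{T1} also excludes $\sum(1-p_n)/n<\infty$. So \textbf{H3} holds and $V(v)>0$. Then $\Lambda(s)\sim F_s(v)/V(v)$, and $\mathcal L$ is slowly varying.
\end{proof}

We turn to Theorem \ref{T4}. Under its assumptions $p_n\to\rho=\PP(Z_1>0)$. By Proposition \ref{P:WH} and Karamata's theorem, $\PP(D>n)$ is regularly varying and $\PP(\tau_v>n)/\PP(D>n)\to V_0(v)$. Let
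\[
J(n)=\min\{j\geq0:R_j\geq n\},\qquad S(n)=\ell_{J(n)},\qquad S^0(n)=\ell_{\min\{j\geq0:\,L_j\geq n\}} .
\]

\begin{lemma}\label{L:mea}
Given $D>n$, the variable $S^0(n)/a_n$ converges in law to $Z^+$.
\end{lemma}

\begin{proof}
We first show that $S([nt])/a_n$ converges to $Z$ in the Skorokhod space. By \eqref{qa} and \eqref{tight}, the differences $S(n')-S(n)-\log\|G_{n,n'}\|$, $n\leq n'$, form a tight family. So the finite-dimensional laws converge.

By Aldous's criterion \cite{Al}, it remains to check that $(S(\sigma_n+h_n)-S(\sigma_n))/a_n\to0$ in probability for stopping times $\sigma_n=O(n)$ and integers $h_n=o(n)$. Given the blocks up to $J(\sigma_n)$, this increment of $S$ is within $\kappa$ of a fresh copy of $S^0(h)$, for some $h\leq h_n$. Fix $k$ with $\PP(R_0=k)>0$. Then $S^0(h)$ has the law of $S(h+k)$ given $R_0=k$. Since $S(h)/a_h$ is tight and $\max_{h\leq h_n+k}a_h=o(a_n)$, the criterion is satisfied.

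We now follow Bolthausen \cite{Bo} and Doney \cite{Do}. Let $\gamma_n=R_{T_i}$ be the starting time of the first descent with more than $n$ letters. Then $\ell(T_i,J(\gamma_n+n))$ has the law of $S^0(n)$ given $D>n$. Put $\underline S(k)=\min_{k'\leq k}S(k')$. By \eqref{floor}, $S-\underline S\leq\kappa$ at each time $R_{T_j}$, and $\underline S$ stays within $\kappa$ of $\ell_{T_j}$ during the descent that follows, its last block excepted.

We use three standard path properties of $Z$ \cite[Ch.~VI and VIII]{Be}. Almost surely, inside each maximal interval of constancy of $\underline Z$, the process $Z-\underline Z$ and its left limits are positive; no such interval has length $1$; and $Z$ is continuous at $\gamma+1$.

By Skorokhod's representation we may assume that the rescaled paths converge a.s., and that the longest block in any time interval $[0,Cn]$ has length $o(n)$. Then a compact subinterval of an interval of constancy eventually contains no point $R_{T_j}/n$. An open interval on which $\underline Z$ is not constant eventually contains such a point. It follows that $\gamma_n/n\to\gamma$. Hence $(S-\underline S)(\gamma_n+n)/a_n\to Z^+>0$. For large $n$ we therefore have $J(\gamma_n+n)<T_{i+1}$, so that $(S-\underline S)(\gamma_n+n)$ is within $2\kappa$ of $\ell(T_i,J(\gamma_n+n))$.
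\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\varphi:\RR\to[0,1]$ be uniformly continuous and $\Phi=\EE\varphi(Z^+)$. For any $v\in\VV$ put $\iota=\iota(y_0)$ and $\vartheta'=R_{T_\iota}$, so that $\vartheta'\geq\tau_v$. By \eqref{wald} and Karamata's theorem, $\PP(\vartheta'>n)/\PP(D>n)\to\bar U(v)$.

The events $\{\iota>i,\ R_{T_i}=k,\ R_{T_{i+1}}>n\}$, with $i\geq0$ and $k\leq n$, are disjoint subsets of $\{\vartheta'>n\}$. They have probabilities $\PP(\iota>i,R_{T_i}=k)\,\PP(D>n-k)$, and the first factors add up to $\bar U(v)$ over all $i$ and $k$. So finitely many of these events exhaust $\{\vartheta'>n\}$, up to an arbitrarily small multiple of $\PP(D>n)$.

On each of them, $\log\|G_{R(n)}v\|$ differs from $\ell(T_i,J(n))$ by at most $|y_0+\ell_{T_i}|+2\kappa$, whose conditional law does not depend on $n$. Moreover $\ell(T_i,J(n))$ has the law of $S^0(n-k)$ given $D>n-k$. By Lemma \ref{L:mea},
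\[
\EE\big(\varphi(a_n^{-1}\log\|G_{R(n)}v\|);\ \vartheta'>n\big)\big/\PP(D>n)\longrightarrow\bar U(v)\Phi .
\]
By \eqref{tight} with $\sigma=n$, the difference $\log\|G_{R(n)}v\|-\log\|G_nv\|$ is tight given $\tau_v>n$. Using \eqref{V0}, we get
\[
\limsup_{n\to\infty}\frac{\EE\big(\varphi(a_n^{-1}\log\|G_nv\|);\ \tau_v>n\big)}{\PP(D>n)}\leq V_0(v)\Phi+C .
\]

Apply this bound to $G_kv$ on $\{\tau_v>k\}$, recalling that $a_{n-k}\sim a_n$. The upper limit may be taken inside the expectation, because the integrands are dominated by a sequence which converges in $L^1$, by Theorem \ref{T2}. By harmonicity, the constant $C$ is thereby replaced by $C\,\PP(\tau_v>k)$, which tends to $0$. If $V(v)>0$, this gives
\[
\limsup_{n\to\infty}\EE\big(\varphi(a_n^{-1}\log\|G_nv\|)\mid\tau_v>n\big)\leq\Phi .
\]
The same inequality for $1-\varphi$ completes the proof.
\end{proof}

\section{Appendix}

We prove Lemma \ref{L:geom}. The use of limit matrices of minimal rank is classical; see \cite{BL,BQ}.

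\subsection{Spreading}
We need Furstenberg's lemma \cite[Ch.~III, Prop.~2.3]{BL}: under \textbf{H1}, a $\mu$-stationary probability measure on the projective space gives no mass to proper projective subspaces. Let $M$ be uniform on $\{1,\dots,M_0\}$. For $M_0$ large,
\[
\sup_{\chi,x}\PP(\chi(G_Mx)=0)<\eta/4,
\]
where $\chi$ is a unit linear form and $x$ is a unit vector. Otherwise there would be bad pairs $(\chi,x)$ for arbitrarily large $M_0$. Along a subsequence the forms would converge, and the laws of the direction of $G_Mx$ would converge to a stationary measure. This measure would give mass at least $\eta/4$ to the kernel of the limiting form, which is impossible.

By compactness and Fatou's lemma, there is then $\beta\in(0,1)$ with $\sup_{\chi,x}\PP(|\chi(G_Mx)|<\beta)\leq\eta/4$. Choose a compact $\cC$ with $\mu(\cC)^{M_0}\geq1/2$. Conditioning the letters to lie in $\cC$ at most doubles this probability. Taking top singular directions, we obtain for all matrices $h,u$ of compatible sizes
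\begin{equation}\label{spread}
\PP\big(\|hau\|\geq\beta\|h\|\|u\|\big)\geq1-\eta/2 .
\end{equation}

\subsection{The semigroup $\cS$}
Let $\overline\Gamma$ be the closure of $\RR_+\Gamma_\mu$ in the space of all $d\times d$ matrices. Let $r$ be the least rank of a non-zero element of this semigroup. By compactness, the $r$-th singular value of any $h\in\overline\Gamma$ is at least $c\|h\|$.

Take $\pi_0\in\overline\Gamma$ of rank $r$. By irreducibility, $\pi_0g\pi_0\neq0$ for some $g\in\Gamma_\mu$. Then $\pi=g\pi_0/\|g\pi_0\|$ satisfies $\pi^2\neq0$. So $\pi^2$ has rank $r$, and $\RR^d=\operatorname{im}\pi\oplus\ker\pi$. Write $x=x'+x''$ accordingly, and put
\[
K_i=\{x:\|x''\|\leq i\|x'\|\}\quad(i=1,2),\qquad\cS=\{g\in\Gamma_\mu:gK_2\subset K_1\}.
\]
Clearly $\cS$ is a semigroup. We claim that
\begin{equation}\label{cone}
\|gx\|\geq c\|g\|\|x\|\qquad\text{for }g\in\cS\text{ and }x\in K_1 .
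\end{equation}

Suppose not. Then there are $g_n\in\cS$ with $g_n/\|g_n\|\to h$, and a unit vector $x\in K_1$ with $hx=0$. For any vector $w$ and small $t$, we have $x+tw\in K_2$, so $thw=h(x+tw)\in K_1$. Thus $\operatorname{im}h\subset K_1$.

The subspaces $g_n^{-1}\ker\pi$ have dimension $d-r$ and meet $K_2$ only at $0$. Let $E$ be a limit point of them. It does not contain $x$, which is interior to $K_2$. Also $hE\subset\ker\pi\cap K_1=\{0\}$. So $h$ vanishes on $E\oplus\RR x$ and has rank less than $r$, a contradiction.

This proves \eqref{cone}. Applying it twice gives $\|gh\|\geq c^2\|g\|\|h\|$ for $g,h\in\cS$. Hence $\cS\subset\cK$ for $\kappa$ large.

\subsection{The set $\mathcal P$}
Let $N_0$ bound $N(a)$. For any $\eps>0$ there are $M_1$ and a relatively compact set $\mathcal P$ of words of length $M_1$, of positive measure, such that $\|\,b/\|b\|-\pi\|\leq\eps$ for $b\in\mathcal P$. We show that a small $\eps$ has the required properties.

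Let $h\in\Gamma_\mu\cup\{I\}$ and $w=aha'$. By two applications of \eqref{spread}, with probability at least $1-\eta$,
\[
\|\pi w\pi\|\geq\beta^2\|h\|\geq\beta^2N_0^{-2}\|w\| .
\]
The matrix $\pi w\pi\in\overline\Gamma$ then has rank $r$ and the same kernel as $\pi$. So $\|\pi w\pi x\|\geq c\|w\|\|x\|$ for $x\in K_2$, with $c$ independent of $\eps$. The vector $bwb'x/(\|b\|\|b'\|)$ is within $2\eps\|w\|\|x\|$ of $\pi w\pi x\in\operatorname{im}\pi$. It therefore lies in $K_1$ if $\eps$ is small. Thus $H^-hH^+=bwb'\in\cS$.

Finally let $u\in\VV$, and let $x$ be the image under $u$ of a unit vector, chosen with $\|x\|=\|u\|$. By \eqref{spread}, with probability at least $1-\eta$ we have $\|\pi ax\|\geq\beta N_0^{-1}\|ax\|$. Then $H^-x=bax\in K_1$ if $\eps$ is small. Since $N(H^-)$ is bounded, \eqref{cone} gives
\[
\|hH^-u\|\geq\|hH^-x\|\geq c\,\|h\|\,\|H^-u\|\qquad\text{for all }h\in\cS .
\]
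So $H^-u\in\cK$ after increasing $\kappa$. This completes the proof of Lemma \ref{L:geom}.\qed

\end{document}
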